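\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\cal C}}
\newcommand{\EE}{{\cal E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\MM}{{\cal M}}
\newcommand{\TT}{{\cal T}}
\newcommand{\VV}{{\cal V}}
\newcommand{\WW}{{\cal W}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\fch}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Renormalized solutions of elliptic and parabolic equations
with Dirichlet operators and arbitrary bounded measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
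\maketitle

\begin{abstract}
We consider semilinear elliptic and parabolic equations whose operator
comes from a regular, possibly non-symmetric and nonlocal, Dirichlet
form and whose right-hand side contains an arbitrary bounded signed
measure. We prove that renormalized and probabilistic solutions
coincide. This was known for smooth measures and, in the elliptic case,
for symmetric forms with a Green function. We need neither symmetry, nor
a Green function, nor the Feller property, provided that the measures
produced by truncation are tested against bounded cofinely continuous
functions. Continuous test functions do not give uniqueness in general.
They do if the dual resolvent is Feller and the solution is locally
integrable, and neither condition can be dropped. For elliptic equations
we also obtain several other equivalent analytic definitions.
\end{abstract}

\section{Introduction}

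This paper deals with equations driven by a Dirichlet form in which the
measure on the right-hand side may charge sets of zero capacity. We begin
with the elliptic equation
\begin{equation}\label{ell}
-Lu=f(x,u)+\mu .
\end{equation}
Here $L$ is the generator of a transient regular Dirichlet form
$(\EE,D(\EE))$ on $L^2(E;m)$ which satisfies the strong sector condition
but need not be symmetric or local. The function $f$ is Borel, and $\mu$
is a bounded signed Borel measure. We write $f_u=f(\cdot,u)$ and
$\mu=\mu_d+\mu_c$, where $\mu_d$ is smooth and $\mu_c$ is carried by a
set of zero capacity.

Following Dal Maso, Murat, Orsina and Prignet \cite{DMOP}, who treated
local operators, one calls $u$ a renormalized solution if its truncations
$T_ku=(-k)\vee u\wedge k$ have finite energy and satisfy
\begin{equation}\label{trunc}
\EE(T_ku,v)=\langle f_u\cdot m+\mu_d+\nu_k,\tilde v\rangle
\end{equation}
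with bounded smooth measures $\nu_k$ which tend to $\mu_c$ in a suitable
sense. Klimsiak and Rozkosz \cite{KR1} proved that for $\mu_c=0$ and
convergence in total variation this is equivalent to a nonlinear
Feynman--Kac formula. They posed two problems: to cover general bounded
measures, and to find other equivalent analytic definitions like those of
\cite{DMOP}.

The first problem has been studied for symmetric forms with a Green
function. Probabilistic solutions for general measures were introduced in
\cite{K1}. In \cite{KR2} they are shown to coincide with the solutions of
(\ref{trunc}) for which the Green potentials of $\nu_k$ converge to that
of $\mu_c$. The work closest to ours is \cite{K2}. There it is proved
that $\nu_k^\pm\to\mu_c^\pm$ narrowly, by way of convergence against
bounded excessive functions, and for Feller resolvents narrow convergence
is proposed as the definition. As for the second problem, two necessary
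conditions are known in the same symmetric setting. For smooth data a
solution satisfies the conditions of Alibaud, Andreianov and Bendahmane
\cite{AAB} (see \cite{K2}). For general data $\mu_c$ can be reconstructed
from the energy of $u$ at high levels (see \cite{KR3}).

We solve both problems under the assumptions on the form made in
\cite{KR1}. We require that
\begin{equation}\label{cof}
\langle\nu_k,\eta\rangle\to\langle\mu_c,\eta\rangle
\end{equation}
for all bounded Borel $\eta$ which are cofinely continuous, that is,
continuous in the fine topology of the dual process. Theorem \ref{main}
says that, for every bounded $\mu$, conditions (\ref{trunc}) and
(\ref{cof}) are equivalent to
\begin{equation}\label{fk}
u(x)=E_x\Big(\int_0^\zeta f_u(X_t)\,dt+A^{\mu_d}_\zeta\Big)+R\mu_c(x),
\end{equation}
where $R\mu_c$ is the density of the occupation measure of the dual
process started from $\mu_c$. The existence of this density is not
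assumed. It follows from (\ref{trunc}) and (\ref{cof}), and it is the
exact condition for solvability of the linear equation. In Theorem
\ref{other} we characterize the same solutions by test functions
$h(u)\eta$ and by a reconstruction formula. For smooth data we also
characterize them by vanishing of the energy at infinity and by entropy
inequalities.

One would like to use only continuous $\eta$ in (\ref{cof}). We show that
this is possible if the dual resolvent preserves $C_b(E)$ and $u$ is
locally integrable. If either assumption is omitted, then uniqueness can
fail, even for symmetric forms with a Green function (Examples \ref{ex1}
and \ref{ex2}). In particular, the uniqueness statement made in the
introduction of the arXiv version of \cite{K2} needs a supplementary
hypothesis, such as local integrability.

We then turn to the parabolic problem
\begin{equation}\label{par}
-\frac{\partial u}{\partial t}-L_tu=f(t,x,u)+\mu,\qquad u(T)=\varphi,
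\end{equation}
associated with a time dependent Dirichlet form. For local operators of
Leray--Lions type, general measures are treated by Petitta \cite{Pe}.
Petitta and Porretta \cite{PP} treat positive measures with a definition
of type (\ref{trunc}), which extends that of \cite{PPP}. For general
forms, the result of \cite{KR1} requires $\mu$ to be smooth and $\varphi$
to be integrable, and we know of no extension beyond smooth data. Theorem
\ref{mainpar} gives the equivalence for arbitrary bounded signed measures
$\mu$ and $\varphi$.

The proofs in \cite{KR1,K2} apply the Meyer--It\^o formula to $u(X)$. We
use the smooth linear case of \cite{KR1} as an input, but otherwise argue
differently. We start the dual process from the right-hand side of the
equation and show, by means of Rost's theorem \cite{R}, that truncating
$u$ amounts to stopping this process at small randomized times. The
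argument is the same for both equations and is given in Section
\ref{sec3}.

\section{Preliminaries}\label{sec2}

Throughout, $E$ is a locally compact separable metric space and $m$ is a
Radon measure on $E$ with full support. For a space $S$ we denote by
$\MM_b(S)$ the bounded signed Borel measures on $S$, with the total
variation norm $\|\cdot\|$, and we write
$\langle\mu,\eta\rangle=\int\eta\,d\mu$. Narrow convergence means
convergence against all $\eta\in C_b(S)$.

\subsection{Dirichlet forms}\label{sec21}

In the \emph{elliptic case}, $(\EE,D(\EE))$ is a transient regular
Dirichlet form on $L^2(E;m)$ in the sense of \cite{MR}, and
$|\EE(u,v)|^2\le c\,\EE(u,u)\EE(v,v)$ for some $c$. We recall some
standard facts (see \cite{FOT,MR,O}). The extended space $D_e(\EE)$ is a
Hilbert space under the symmetric part of $\EE$, and $\EE$ is continuous
on it. Lipschitz functions vanishing at $0$ operate on $D_e(\EE)$, its
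bounded elements form an algebra, and
\begin{equation}\label{markov}
\EE(T_1v,T_1v)\le\EE(v,T_1v),\qquad v\in D_e(\EE).
\end{equation}
Each $v\in D_e(\EE)$ has a quasi-continuous version $\tilde v$. If
$v_n\to0$ in $D_e(\EE)$, then a subsequence of $\{\tilde v_n\}$ tends to
$0$ uniformly on each set of some nest.

\subsection{Time dependent Dirichlet forms}\label{sec22}

In the \emph{parabolic case} the setting is that of
\cite[Section 2.2]{KR1}. Thus $B^{(t)}$, $t\in[0,T]$, are regular
Dirichlet forms on $L^2(E;m)$ with generators $L_t$, a common domain $V$
and a common weak sector constant. They depend measurably on $t$, and
$B^{(t)}(v,v)$ is comparable with $B^{(0)}(v,v)$ uniformly in $t$ and
$v$. Put $E^1=\BR\times E$, $E_{0,T}=(0,T]\times E$, $m_1=dt\otimes m$,
$\VV_{0,T}=L^2(0,T;V)$ and
\begin{gather*}
\WW_0=\{v\in\VV_{0,T}:\partial_tv\in L^2(0,T;V'),\ v(0)=0\},\\
\EE^{0,T}(w,v)=\int_0^T\big(\langle\partial_tv,w\rangle_{V',V}
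+B^{(t)}(w,v)\big)\,dt,\qquad w\in\VV_{0,T},\ v\in\WW_0 .
\end{gather*}
Exceptional sets and the quasi-continuous versions $\tilde v$ of
$v\in\WW_0$ refer to the time dependent form on $E^1$ obtained by setting
$B^{(t)}=B^{(0)}$ for $t\notin[0,T]$ (see \cite[Chapter 6]{O}).

Until the end of Section \ref{sec3} we treat both cases together. The
symbols $(S,m,\EE,\FF,\WW)$ stand for
\[
(E,m,\EE,D_e(\EE),D_e(\EE))\qquad\mbox{or}\qquad
(E_{0,T},m_1,\EE^{0,T},\VV_{0,T},\WW_0).
\]
A measure $\mu\in\MM_b(S)$ is smooth, in symbols $\mu\in\MM_{0,b}(S)$, if
$|\mu|$ charges no exceptional set. Every $\mu\in\MM_b(S)$ is uniquely
the sum of a smooth measure $\mu_d$ and a measure $\mu_c$ carried by an
exceptional set (see \cite[Lemma 2.1]{FST}).

\subsection{Markov processes and potentials}

Let $X$ and $\hat X$ be Hunt processes with Borel transition functions,
properly associated with the form and with its dual. Their laws are $P_x$
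and $\hat P_x$. In the parabolic case they live on $E^1$, and their time
coordinates move with unit speed to the right and to the left,
respectively. The two processes are in weak duality, and a Borel set is
exceptional if and only if it is $m$-polar for one, equivalently both, of
them (see \cite{GS,MR,O}). The form determines $\hat X$ only outside an
exceptional set. We fix one choice; our results hold for every choice.

In the elliptic case $\zeta$ is the life time of $X$. In the parabolic
case, for the starting point $(s,x)$, it is the minimum of the life time
and $T-s$. The additive functional of $X$ with Revuz measure
$\lambda\in\MM_{0,b}(S)$ is denoted by $A^\lambda$. The following is
\cite[Theorems 3.5(i) and 4.5(i)]{KR1} with $f=0$ and $\varphi=0$.

\begin{theorem}\label{smooth}
Let $\lambda\in\MM_{0,b}(S)$ and $z(x)=E_xA^\lambda_\zeta$. Then $z$ is
finite a.e., $T_jz\in\FF$ for $j\in\BN$, and there are
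$\rho_j\in\MM_{0,b}(S)$ such that $\|\rho_j\|\to0$ and
$\EE(T_jz,v)=\langle\lambda+\rho_j,\tilde v\rangle$ for all bounded
$v\in\WW$.
\end{theorem}

Let $Y=\hat X$ in the elliptic case. In the parabolic case let $Y$ be
$\hat X$ started in $S$ and killed when its time coordinate reaches $0$.
Then $Y$ is a Borel right process on $S$. We denote its life time by
$\hat\zeta$ and its resolvent by $(U_\alpha)_{\alpha\ge0}$, with $U=U_0$.
Functions vanish at the cemetery. A $\sigma$-finite measure $\xi$ on $S$
is $\alpha$-excessive if $e^{-\alpha t}\hat P_\xi(Y_t\in\cdot)\le\xi$ on
$S$ for $t>0$, and excessive if this holds with $\alpha=0$. The measure
$m$ is excessive, and so are sums and minima of two excessive measures.
Every $1$-excessive measure is an increasing limit of measures of the
form $\rho U_1$ (see \cite{G}).

Fix a Borel function $g\in L^1(S;m)$ with $0<g\le1$ and $Ug\le1$ a.e. It
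exists by transience in the elliptic case, and because $U1\le T$ in the
parabolic case. For Borel $\psi$ with $0\le\psi\le g$ put
$\eta_\psi=1\wedge U\psi$. This is a quasi-continuous version of the
copotential of $\psi$. Hence $\eta_\psi\in\WW$ and
\begin{equation}\label{copot}
\EE(w,\eta_\psi)=\int_Sw\psi\,dm\qquad\mbox{for bounded }w\in\FF
\end{equation}
(see \cite[Section 1.3]{O} and \cite[Section 2]{KR1}).

Let $\CC$ be the algebra of bounded Borel functions $\eta$ on $S$ which
are \emph{cofinely continuous}, that is,
$\hat P_x(\lim_{t\downarrow0}\eta(Y_t)=\eta(x))=1$ for every $x\in S$. It
contains $C_b(S)$ and the functions $c\wedge U_\alpha\psi$ with
$c,\alpha\ge0$ and Borel $\psi\ge0$. If $\eta\in\CC$, then
$\alpha U_\alpha\eta\to\eta$ boundedly and pointwise as
$\alpha\to\infty$. We say that $\mu_k\to\mu$ \emph{cofinely} if
$\langle\mu_k,\eta\rangle\to\langle\mu,\eta\rangle$ for all $\eta\in\CC$.
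This implies narrow convergence.

We call $\mu\in\MM_b(S)$ \emph{admissible} if $|\mu|U_1\ll m$. Note that
the measures $|\mu|U_\alpha$, $\alpha\ge0$, all have the same null sets.

\begin{lemma}\label{adm}
For $\mu\in\MM_b(S)$ the following are equivalent: {\rm(a)} $\mu$ is
admissible; {\rm(b)} $\mu U_1\ll m$; {\rm(c)}
$\langle\mu,\eta\rangle=0$ for every $\eta\in\CC$ which vanishes $m$-a.e.
\end{lemma}
\begin{proof}
Clearly (a) implies (b). Assume (b) and let $\eta$ be as in (c). We have
$U_\alpha\eta=U_1(\eta+(1-\alpha)U_\alpha\eta)$, and the function in
parentheses vanishes a.e. Hence
$\langle\mu,\alpha U_\alpha\eta\rangle=0$, and (c) follows on letting
$\alpha\to\infty$. Assume (c) and let $m(N)=0$. Taking
$\eta=\chi U_1\fch_N$ with $\chi\in C_b(S)$ shows that the measure
$(U_1\fch_N)\cdot\mu$ is zero. Therefore $|\mu|U_1(N)=0$.
\end{proof}

Let $\mu$ be admissible. Applying (c) to $|\mu|$ and
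$2\wedge Ug-1\wedge Ug$ gives $Ug\le1$ $|\mu|$-a.e. Thus $\mu^\pm U$ are
$\sigma$-finite and have finite densities $R\mu^\pm$ with respect to $m$.
The \emph{potential} $R\mu=R\mu^+-R\mu^-$ is determined a.e.\ by
\begin{equation}\label{dual}
\int_S\psi\,R\mu\,dm=\langle\mu,\eta_\psi\rangle,\qquad0\le\psi\le g .
\end{equation}
If there is a Green function, that is, $U(y,dx)=r(x,y)\,m(dx)$ for all
$y$, then every $\mu$ is admissible and $R\mu=\int r(\cdot,y)\,\mu(dy)$.

If $\mu$ is admissible and $m(Z)=0$, then $\hat P_{|\mu|}(Y_t\in Z)=0$
for a.e.\ $t$. Applying the Markov property at a sequence of such times
decreasing to $0$, we get
\begin{equation}\label{polar}
\hat P_{|\mu|}(Y_t\in N\mbox{ for some }t>0)=0
\quad\mbox{for every exceptional Borel }N\subset S.
\end{equation}
In the elliptic case the same argument shows that, for quasi-continuous
$u$, the path $t\mapsto u(Y_t)$ is right continuous on $(0,\hat\zeta)$,
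$\hat P_{|\mu|}$-a.s.

By a randomized stopping time we mean a stopping time of the filtration
of $Y$ enlarged at time $0$ by an independent uniform variable. For such
a time $\tau$ and a measure $\gamma\ge0$ put
$\gamma^\tau=\hat P_\gamma(Y_\tau\in\cdot\,,\ \tau<\hat\zeta)$. We shall
use Rost's theorem \cite{R} in its form for right processes (see \cite{F}
and \cite[Section 5]{G}). It is applied to the restriction of $Y$ to the
absorbing set $\{Ug<\infty\}$, on which $Y$ is transient and which
carries all admissible measures.

\begin{theorem}\label{rost}
Let $\gamma\ge0$ be admissible and let $\xi\le\gamma U$ be an excessive
measure. Then $\xi=\gamma^\tau U$ for some randomized stopping time
$\tau$. Moreover, $\gamma^\tau$ is the only positive measure $\rho$ such
that $\xi=\rho U$.
\end{theorem}

In this situation $\gamma^\tau$ is admissible,
$\|\gamma^\tau\|\le\|\gamma\|$, and by the strong Markov property
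\begin{equation}\label{occ}
\langle\gamma U-\xi,\psi\rangle
=\hat E_\gamma\int_0^\tau\psi(Y_t)\,dt,\qquad0\le\psi\le g .
\end{equation}

The next two lemmas are of a classical kind; the first uses Hunt's
approximation of reduced functions by potentials. For a Borel set
$B\subset S$ let $C_t=\int_0^t\fch_B(Y_s)\,ds$ and
\[
B^*=\{x\in S:\hat P_x(C_t>0\mbox{ for all }t>0)=1\}.
\]

\begin{lemma}\label{cap}
The set $B^*$ is Borel. If $\gamma\ge0$ is a bounded measure, $\xi$ is a
$1$-excessive measure and $\gamma U_1\le\xi$ on $B$, then
$\int_{B^*}U_1g\,d\gamma\le\langle\xi,g\rangle$.
\end{lemma}
\begin{proof}
Put $a_j(x)=\hat E_x\int_0^\infty e^{-t-jC_t}g(Y_t)\,dt$ and
$g_j=j\fch_Ba_j$. The functions $a_j$ decrease, and
$B^*=\{\lim_ja_j=0\}$. The Markov property gives
$U_1g_j=U_1g-a_j\le U_1g$. Since $\xi$ is an increasing limit of measures
$\rho U_1$, it follows that
$\langle\xi,g_j\rangle\le\langle\xi,g\rangle$. As $g_j$ vanishes off $B$,
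we obtain $\langle\gamma,U_1g-a_j\rangle\le\langle\xi,g\rangle$. Now let
$j\to\infty$.
\end{proof}

Let $\GG$ be the set of bounded measures $\gamma\ge0$ on $S$ with
$\gamma U_1\le m$.

\begin{lemma}\label{exc}
A compact set $K\subset S$ is exceptional if and only if $\gamma(K)=0$
for all $\gamma\in\GG$. Consequently, the elements of $\GG$ are smooth, a
Borel set which is null for all of them is null for every bounded smooth
measure, and bounded smooth measures are admissible.
\end{lemma}
\begin{proof}
Suppose that $K$ is not exceptional. Take an integrable $\psi$ on the
state space of $\hat X$ with $0<\psi\le1$. Let $D$ be the hitting time of
$K$ by $\hat X$ and put
$\gamma=\hat E_{\psi\cdot m}[e^{-D};\hat X_D\in\cdot\,]$. This measure is
nonzero and carried by $K$. It belongs to $\GG$ by the strong Markov
property and the excessivity of $m$ for $\hat X$.

Suppose that $K$ is exceptional. Let $O_n$ be its open
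$1/n$-neighbourhood in the state space of $X$, let $D_n$ be the hitting
time of $O_n$ by $X$, and put $e_n(x)=E_xe^{-D_n}$. Then $e_n=1$ on
$O_n$, and $e_n\to0$ a.e.\ because $X$ is quasi-left continuous. By
duality, the restriction of $e_n\cdot m$ to $S$ is $1$-excessive. Since
$K\subset(O_n\cap S)^*$, Lemma \ref{cap} gives
$\int_KU_1g\,d\gamma\le\int_Se_ng\,dm\to0$ for $\gamma\in\GG$. As
$U_1g>0$, we get $\gamma(K)=0$.

The first two consequences follow by inner regularity. For the third,
note that if $m(N)=0$, then $\{U_1\fch_N>0\}$ is null for all
$\gamma\in\GG$.
\end{proof}

\section{Truncations of potentials}\label{sec3}

Let $\TT_0\subset\CC$ consist of the functions $\eta_\psi$,
$0\le\psi\le g$, and of the elements of $\CC$ which vanish a.e. Each
$\eta\in\TT_0$ represents an element of $\WW$. By Lemmas \ref{adm} and
\ref{exc},
$\langle\lambda,\tilde\eta\rangle=\langle\lambda,\eta\rangle$ for all
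$\eta\in\TT_0$ and $\lambda\in\MM_{0,b}(S)$.

\begin{lemma}\label{ident}
Let $\sigma\in\MM_b(S)$ and let $u:S\to\BR$ be Borel. Let $w_n\in\FF$ be
bounded functions such that $w_n=u$ on $\{|u|\le n\}$ and
$\EE(w_n,\eta)\to\langle\sigma,\eta\rangle$ for all $\eta\in\TT_0$. Then
$\sigma$ is admissible and $u=R\sigma$ a.e.
\end{lemma}
\begin{proof}
Condition (c) of Lemma \ref{adm} holds, so $\sigma$ is admissible. If
$0\le\psi\le g$ and $u$ is bounded on $\{\psi>0\}$, then (\ref{copot})
and (\ref{dual}) give $\int u\psi\,dm=\int\psi R\sigma\,dm$. This proves
the claim.
\end{proof}

\begin{proposition}\label{var}
\begin{enumerate}
\item[\rm(i)] If $\lambda\in\MM_{0,b}(S)$, then
$R\lambda(x)=E_xA^\lambda_\zeta$ for a.e.\ $x$.
\item[\rm(ii)] Let $\lambda\in\MM_{0,b}(S)$. A bounded Borel function $w$
equals $R\lambda$ a.e.\ if and only if $w\in\FF$ and
$\EE(w,v)=\langle\lambda,\tilde v\rangle$ for all bounded $v\in\WW$.
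\item[\rm(iii)] If $\lambda\in\MM_b(S)$ is admissible and $R\lambda$ is
essentially bounded, then $\lambda$ is smooth.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from Theorem \ref{smooth} and Lemma \ref{ident}. If
$w=R\lambda$ is bounded, then $T_jz=w$ for large $j$ in Theorem
\ref{smooth}, and letting $j\to\infty$ gives the equation in (ii). The
converse follows from (\ref{copot}) and (\ref{dual}).

To prove (iii), we may assume that $|R\lambda|\le1$. By Theorem
\ref{rost}, $(\lambda^+U)\wedge m=\gamma U$ for a bounded $\gamma\ge0$.
This measure belongs to $\GG$, so it is smooth. Since
$R\lambda^+\le R\lambda^-+(R\lambda^+)\wedge1$, we have
$\lambda^+U\le(\lambda^-+\gamma)U$. A second application of Theorem
\ref{rost} gives $\lambda^+=(\lambda^-+\gamma)^\tau$ for some $\tau$. Let
$N$ be an exceptional Borel set with $\lambda^-(N)=0$. The process
started from $\lambda^-+\gamma$ is a.s.\ outside $N$ at time $0$, and by
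(\ref{polar}) also at all later times. Hence $\lambda^+(N)=0$. As
$\lambda^+\perp\lambda^-$, this shows that $\lambda^+$ is smooth. The
same argument applies to $-\lambda$.
\end{proof}

\begin{lemma}\label{stop}
Let $\gamma\ge0$ be admissible, and let $\tau_k$ be randomized stopping
times such that
$\langle\gamma^{\tau_k}U,g\rangle\to\langle\gamma U,g\rangle$. Then
$\tau_k\to0$ in $\hat P_\gamma$-measure, and $\rho^{\tau_k}\to\rho$
cofinely whenever $0\le\rho\le\gamma$.
\end{lemma}
\begin{proof}
By (\ref{occ}), $\hat E_\gamma\int_0^{\tau_k}g(Y_t)\,dt\to0$. Since
$\int_0^\varepsilon g(Y_t)\,dt>0$ a.s.\ for each $\varepsilon>0$, we get
$\tau_k\to0$ in measure. For $\eta\in\CC$ it follows that
$\eta(Y_{\tau_k})\to\eta(Y_0)$ boundedly and in $\hat P_\rho$-measure.
\end{proof}

The next theorem is the main step.

\begin{theorem}\label{key}
Let $\sigma\in\MM_b(S)$ be admissible and let $u$ be a finite Borel
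version of $R\sigma$. For every $k>0$ there is a unique
$\lambda_k\in\MM_{0,b}(S)$ such that $T_ku=R\lambda_k$. Moreover,
$\|\lambda_k\|\le\|\sigma\|$, and the measures
$\nu_k=\lambda_k-\sigma_d$ satisfy
\[
\nu_k^+\to\sigma_c^+,\qquad\nu_k^-\to\sigma_c^-
\qquad\mbox{cofinely as }k\to\infty .
\]
\end{theorem}
\begin{proof}
\emph{Step 1: construction.} The measures
\begin{align*}
\xi_k&=\sigma^+U\wedge(\sigma^-U+km)=(R\sigma^+-(u-k)^+)\cdot m,\\
\xi_k'&=\sigma^-U\wedge(\sigma^+U+km)=(R\sigma^--(-u-k)^+)\cdot m
\end{align*}
are excessive, and $\xi_k-\xi_k'=T_ku\cdot m$. By Theorem \ref{rost},
$\xi_k=\gamma_kU$ and $\xi_k'=\gamma_k'U$, where
\[
\gamma_k=(\sigma^+)^{\tau_k},\qquad\gamma_k'=(\sigma^-)^{\tau_k'}
\]
for some randomized stopping times $\tau_k,\tau_k'$. The measure
$\lambda_k=\gamma_k-\gamma_k'$ is admissible, $R\lambda_k=T_ku$ and
$\|\lambda_k\|\le\|\sigma\|$. It is smooth by Proposition \ref{var}(iii),
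and unique by the last assertion of Theorem \ref{rost}. Since
$\xi_k\uparrow\sigma^+U$ and $\xi_k'\uparrow\sigma^-U$, Lemma \ref{stop}
applies to both families of stopping times.

\emph{Step 2: most of the smooth part is stopped at time $0$.} Let
$B_k=\{u>k\}$. Taking $\psi=g\fch_{S\setminus B_k}$ in (\ref{occ}) shows
that
\begin{equation}\label{above}
u(Y_t)>k\quad\mbox{for a.e. }t<\tau_k\wedge\hat\zeta,
\qquad\hat P_{\sigma^+}\mbox{-a.s.}
\end{equation}
By Blumenthal's zero-one law, $Y_0\in B_k^*$ a.s.\ on $\{\tau_k>0\}$. The
sets $B_k^*$ decrease to a Borel set $B_\infty$. If $\gamma\in\GG$, then
$\gamma U_1\le m\le k^{-1}\sigma^+U$ on $B_k$. So by Lemma \ref{cap},
\[
\int_{B_\infty}U_1g\,d\gamma\le k^{-1}\langle\sigma^+,Ug\rangle
\le k^{-1}\|\sigma\|\qquad\mbox{for all }k>0.
\]
Thus $\gamma(B_\infty)=0$, and Lemma \ref{exc} gives
$\sigma_d^+(B_\infty)=0$. Therefore
\[
\|(\sigma_d^+)^{\tau_k}-\sigma_d^+\|\le2\hat P_{\sigma_d^+}(\tau_k>0)
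\le2\sigma_d^+(B_k^*)\to0 .
\]
In the same way $\|(\sigma_d^-)^{\tau_k'}-\sigma_d^-\|\to0$.

\emph{Step 3: the concentrated part.} Put
$\beta_k=(\sigma_c^+)^{\tau_k}$ and $\beta_k'=(\sigma_c^-)^{\tau_k'}$. By
Step 2, $\|\nu_k-(\beta_k-\beta_k')\|\to0$. By Lemma \ref{stop},
$\beta_k\to\sigma_c^+$ and $\beta_k'\to\sigma_c^-$ cofinely. The norm is
lower semicontinuous under narrow convergence, so
$\liminf_k\|\beta_k-\beta_k'\|\ge\|\sigma_c\|$. On the other hand,
\[
2\|\beta_k\wedge\beta_k'\|
=\|\beta_k\|+\|\beta_k'\|-\|\beta_k-\beta_k'\|
\le\|\sigma_c\|-\|\beta_k-\beta_k'\| .
\]
Hence $\|\beta_k\wedge\beta_k'\|\to0$. It follows that
\begin{equation}\label{beta}
\|\nu_k^+-\beta_k\|+\|\nu_k^--\beta_k'\|\to0,
\end{equation}
which completes the proof.
\end{proof}

Lemma \ref{ident} provides a converse under cofine convergence. For
narrow convergence we have the following.

\begin{proposition}\label{feller}
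Assume that $U_1(C_b(S))\subset C_b(S)$. Let $u:S\to\BR$ be Borel, and
suppose that $T_ku=R\lambda_k$ for $k\in\BN$, where
$\lambda_k\in\MM_{0,b}(S)$ and $\lambda_k\to\sigma\in\MM_b(S)$ narrowly.
If $u\in L^1_{loc}(S;m)$, then $\sigma$ is admissible and $u=R\sigma$
a.e. The condition $u\in L^1_{loc}(S;m)$ holds automatically if
$U\fch_K$ is bounded for every compact $K$.
\end{proposition}
\begin{proof}
By Prokhorov's theorem for signed measures \cite[Theorem 8.6.2]{B},
$c=\sup_k\|\lambda_k\|$ is finite and $\{|\lambda_k|\}$ is tight. The
last assertion follows from
$\int_K|T_ku|\,dm\le\langle|\lambda_k|,U\fch_K\rangle$.

Define a positive operator $G$ by $(\psi\cdot m)U_1=G\psi\cdot m$. Since
$U=U_1+UU_1$, we have $\lambda U_1=(R\lambda-GR\lambda)\cdot m$ for
admissible $\lambda$. In particular,
\[
\lambda_kU_1=w_k\cdot m,\qquad w_k=T_ku-GT_ku .
\]
By Theorem \ref{rost}, $R\lambda_k^+\wedge R\lambda_k^-=R\rho_k$ with
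$\rho_k\ge0$ and $\|\rho_k\|\le c$. Then
$|T_ku|=R(|\lambda_k|-2\rho_k)$, so
$(G|T_ku|-|T_ku|)\cdot m\le2\rho_kU_1$. Letting $k\to\infty$, we get
\[
\int_KG|u|\,dm\le\int_K|u|\,dm+2c<\infty
\]
for compact $K$. By dominated convergence, $w_k\to w:=u-Gu$ in
$L^1_{loc}(S;m)$.

Choose $\chi_n\in C_c(S)$ with $0\le\chi_n\uparrow1$. The continuous
functions $U_1(1-\chi_n)$ decrease to $0$, uniformly on compact sets by
Dini's theorem. By tightness,
\[
\sup_k\int_S|w_k|(1-\chi_n)\,dm
\le\sup_k\langle|\lambda_k|,U_1(1-\chi_n)\rangle\to0 .
\]
Hence $w_k\to w$ in $L^1(S;m)$. For $\chi\in C_b(S)$ we have
$\langle\lambda_k,U_1\chi\rangle\to\langle\sigma,U_1\chi\rangle$, so
$\sigma U_1=w\cdot m$. Thus $\sigma$ is admissible by Lemma \ref{adm},
and $\|\lambda_kU_1-\sigma U_1\|\to0$. Finally,
$\eta_\psi=U_1(\psi+\eta_\psi)$ a.e.\ with respect to every admissible
measure. Therefore
$\langle\lambda_k,\eta_\psi\rangle\to\langle\sigma,\eta_\psi\rangle$,
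that is, $\int\psi T_ku\,dm\to\int\psi R\sigma\,dm$ for $0\le\psi\le g$.
This gives $u=R\sigma$ a.e.
\end{proof}

\section{Elliptic equations}\label{sec4}

In this section the form is as in Section \ref{sec21},
$f:E\times\BR\to\BR$ is Borel and $\mu\in\MM_b(E)$. Solutions which agree
a.e.\ are identified. Whenever $f_u\in L^1(E;m)$ we put
$\sigma=f_u\cdot m+\mu$, so that $\sigma_d=f_u\cdot m+\mu_d$ and
$\sigma_c=\mu_c$.

\begin{definition}\label{defp}
A Borel function $u:E\to\BR$ with $f_u\in L^1(E;m)$ is a
\emph{probabilistic solution} of (\ref{ell}) if $\mu$ is admissible and
(\ref{fk}) holds for a.e.\ $x$.
\end{definition}

By Proposition \ref{var}(i), this means that $\sigma$ is admissible and
$u=R\sigma$. In view of (\ref{dual}), it is also a definition by duality
in the sense of Stampacchia. For smooth $\mu$ it is the definition of
\cite{KR1}, up to the choice of a version. For symmetric forms with a
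Green function it is equivalent to those of \cite{K1,KR2}.

\begin{definition}\label{defr}
A Borel function $u:E\to\BR$ is a \emph{renormalized solution} of
(\ref{ell}) if
\begin{enumerate}
\item[(a)] $f_u\in L^1(E;m)$ and $T_ku\in D_e(\EE)$ for all $k>0$,
\item[(b)] there are $\nu_k\in\MM_{0,b}(E)$, $k\in\BN$, such that
(\ref{trunc}) holds for all bounded $v\in D_e(\EE)$ and $\nu_k\to\mu_c$
cofinely.
\end{enumerate}
If (a) and (b) hold with narrow convergence in place of cofine
convergence, we call $u$ a \emph{narrow solution}.
\end{definition}

By Proposition \ref{var}(ii) and Theorem \ref{rost}, the measures $\nu_k$
are determined by $u$.

\begin{theorem}\label{main}
Let $\mu\in\MM_b(E)$.
\begin{enumerate}
\item[\rm(i)] Every probabilistic solution $u$ of {\rm(\ref{ell})} is a
renormalized solution and has a quasi-continuous version. Moreover,
$\|\sigma_d+\nu_k\|\le\|\sigma\|$ and $\nu_k^\pm\to\mu_c^\pm$ cofinely.
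\item[\rm(ii)] If $u$ is a renormalized solution of {\rm(\ref{ell})},
then $\mu$ is admissible and $u$ is a probabilistic solution.
\item[\rm(iii)] If $U_1(C_b(E))\subset C_b(E)$, then every locally
integrable narrow solution is a renormalized solution.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Since $u=R\sigma$, Theorem \ref{key} and Proposition \ref{var}(ii)
give everything except quasi-continuity. Taking $v=T_ku$ in
(\ref{trunc}) gives $\EE(T_ku,T_ku)\le k\|\sigma\|$, so $k^{-1}T_ku\to0$
in $D_e(\EE)$. Choose a nest on each set of which the functions
$\widetilde{T_ku}$, $k\in\BN$, are continuous and consistent under
truncation, and a subsequence of $k^{-1}\widetilde{T_ku}$ tends to $0$
uniformly. On each such set $|\widetilde{T_ku}|<k$ for some $k$, so
$\widetilde{T_ju}=\widetilde{T_ku}$ there for $j\ge k$. Hence
$\lim_j\widetilde{T_ju}$ is a quasi-continuous version of $u$.

(ii) For $\eta\in\TT_0$ we have
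$\EE(T_ku,\eta)=\langle\sigma_d+\nu_k,\eta\rangle
\to\langle\sigma,\eta\rangle$. Now apply Lemma \ref{ident}.

(iii) By Proposition \ref{var}(ii), $T_ku=R(\sigma_d+\nu_k)$. Proposition
\ref{feller} gives $u=R\sigma$, and (i) applies.
\end{proof}

If $\mu$ is smooth, then testing the convergence in (i) with $\eta=1$
gives $\|\nu_k\|\to0$. Thus Theorem \ref{main} contains
\cite[Theorem 3.5]{KR1}. By Proposition \ref{feller}, local integrability
in (iii) is automatic when potentials of compact sets are bounded, as
they are for transient L\'evy processes.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm(i)] The equation $-Lu=\mu$ has a renormalized solution if and
only if $\mu U_1\ll m$. It has one for every $\mu\in\MM_b(E)$ if and only
if $U_1(x,\cdot)\ll m$ for all $x\in E$.
\item[\rm(ii)] If $f(x,\cdot)$ is nonincreasing for every $x$, then
{\rm(\ref{ell})} has at most one renormalized solution. It has one if, in
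addition, $f(x,\cdot)$ is continuous for every $x$, $\mu$ is admissible
and $f(\cdot,y+R\mu_c)\in L^1(E;m)$ for all $y\in\BR$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Theorem \ref{main} and Lemma \ref{adm}. In (ii) we
may assume that $\mu$ is admissible. By Theorem \ref{main}, $u$ solves
(\ref{ell}) if and only if $u-R\mu_c$ solves the equation with the smooth
measure $\mu_d$ and the nonlinearity $f(x,y+R\mu_c(x))$. For that
equation, uniqueness and existence under the stated conditions are
\cite[Corollary 3.7 and Theorem 3.8]{KR1}.
\end{proof}

We now show that both hypotheses in Theorem \ref{main}(iii) are needed.
In the two examples $f=0$, and the form is symmetric, regular and
transient and has a Green function.

\begin{example}\label{ex1}
Let $E=(-1,1)$ and $m=x^2\,dx$, and let $\EE$ be the closure of
$\int u'v'x^2\,dx$ on $C_c^\infty(E)$. The point $0$ is exceptional. On
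each half of $E$ the process is, up to sign, the radial part of
three-dimensional Brownian motion killed on the unit sphere. Let the
process started at $0$ be the one on the right half. Then
$U(x,\cdot)\ll m$ for all $x$. Put $u(x)=(x^{-1}-1)\fch_{(0,1)}(x)$ and
$\bar u(x)=u(-x)$. Smoothing the jump of $T_ku$ over $(-\varepsilon,0)$
costs energy $O(\varepsilon)$, so $T_ku\in D(\EE)$. Moreover,
\[
\EE(T_ku,v)=-\int_{1/(k+1)}^1v'\,dx=\tilde v\big(1/(k+1)\big).
\]
Thus $\nu_k=\delta_{1/(k+1)}$ for $u$, and likewise
$\nu_k=\delta_{-1/(k+1)}$ for $\bar u$. Both functions are integrable
narrow solutions with $\mu=\delta_0$, but only $u$ is a renormalized
solution. Had we let the process leave $0$ to the left, the solution
would have been $\bar u$. So any definition equivalent to (\ref{fk}) in
this generality must refer to the choice of the process, and not only to
the form and the topology.
\end{example}

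\begin{example}\label{ex2}
Let $Z=\BZ\cup\{\infty\}$ be the one-point compactification of $\BZ$. Let
$E=\{(n,j)\in Z\times\BZ:0\le j\le|n|\}$, with the product topology and
$|\infty|=\infty$. Define a Radon measure by $m(n,j)=2^{j-|n|}$ for
$n\in\BZ$ and $m(\infty,j)=2^j$. Join $(n,j)$ to $(n,j+1)$, when both lie
in $E$, by an edge of conductance $m(n,j)$. For $n\in\BZ$ join $(n,0)$ to
$(n+1,0)$ by an edge of conductance $2^{-\min(|n|,|n+1|)}$. Writing
$c_{xy}$ for the conductances, put
\[
\EE(u,v)=\sum_{\text{edges }xy}c_{xy}(u(x)-u(y))(v(x)-v(y))
+u(0,0)v(0,0).
\]
The jump rates are bounded, so $\EE$ is a regular Dirichlet form with
domain $L^2(E;m)$. It is transient: the component $\{n\in\BZ\}$ has
killing, and on $\{n=\infty\}$ the walk moves up at rate $1$ and down at
rate $1/2$. A Green function exists because every point has positive
mass. If $\chi\in C_b(E)$, then $L\chi(n,j)\to L\chi(\infty,j)$ as
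$|n|\to\infty$, since $\chi(n\pm1,0)-\chi(n,0)\to0$. Hence $L$ is a
bounded operator on $C_b(E)$, and $U_1(C_b(E))\subset C_b(E)$.

Let $u(n,j)=\operatorname{sgn}(n)(2^{|n|}-1)$ for $n\in\BZ$ and
$u(\infty,j)=0$. For large $N$ the energy of $\fch_{\{|n|>N\}}T_ku$ is
$2^{1-N}k^2$. So the finitely supported functions
$\fch_{\{|n|\le N\}}T_ku$ approximate $T_ku$, and $T_ku\in D_e(\EE)$.
Write $k+1=(1+s)2^l$ with $l$ an integer and $0\le s<1$. Summation over
the edges shows that $\EE(T_ku,v)=\langle\nu_k,v\rangle$ with
\[
\nu_k=(1-s)(\delta_{(l,0)}-\delta_{(-l,0)})
+s(\delta_{(l+1,0)}-\delta_{(-l-1,0)}).
\]
These measures are smooth, and they tend narrowly to $0$ because
$(\pm l,0)\to(\infty,0)$. Thus $u$ is a nonzero narrow solution of
$-Lu=0$. It is not integrable over the compact set $Z\times\{0\}$.
\end{example}

We turn to other analytic definitions. Let $\TT\supset\TT_0$ be the set
of all $\eta\in\CC$ which represent elements of $D_e(\EE)$. If
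$\eta\in\TT$ and $\lambda\in\MM_{0,b}(E)$, then $\eta=\tilde\eta$
$|\lambda|$-a.e. Indeed, $U_\alpha\eta=U_\alpha\tilde\eta$
$|\lambda|$-a.e., while $\alpha U_\alpha\eta\to\eta$ everywhere and
$\alpha U_\alpha\tilde\eta\to\tilde\eta$ q.e. For $n\in\BN$ and bounded
$w,v\in D_e(\EE)$ put
\begin{gather*}
\theta_n(s)=(s-n)^+\wedge1,\qquad
\Theta_n(s)=\int_0^s\theta_n(r)\,dr=\int_n^{n+1}(s-a)^+\,da,\\
\Gamma_n(w,v)=\EE(w,\theta_n(w)v)-\EE(\Theta_n(w),v).
\end{gather*}
If all truncations of $u$ lie in $D_e(\EE)$, we write
\[
\EE(u,v)=\lim_{k\to\infty}\EE(T_ku,v),\qquad
\Gamma_n(u,v)=\lim_{k\to\infty}\Gamma_n(T_ku,v).
\]
A condition involving these symbols includes the existence of the limits.
For the form $\int(a\nabla u,\nabla v)\,dx$ one has
$\Gamma_n(u,v)=\int_{\{n<u<n+1\}}v\,(a\nabla u,\nabla u)\,dx$. So
$\Gamma_n$ plays the role of the energy between the levels $n$ and $n+1$.

Conditions (B) and (C) below are modelled on definitions in \cite{DMOP}.
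For symmetric forms with a Green function, a formula of type (\ref{rec})
with continuous $\eta$ is proved in \cite{KR3}. Condition (D) is a
version of the definition in \cite{AAB,K2}, and (E) is the entropy
formulation of \cite{BBGGPV,BGO}.

\begin{theorem}\label{other}
Let $u:E\to\BR$ be a quasi-continuous Borel function satisfying condition
{\rm(a)} of Definition {\rm\ref{defr}}. The following are equivalent.
\begin{enumerate}
\item[\rm(A)] $u$ is a renormalized solution of {\rm(\ref{ell})}.
\item[\rm(B)] For all $\eta\in\TT$ and all Lipschitz $h:\BR\to\BR$ such
that $h'$ has compact support,
\[
\EE(u,h(u)\eta)=\langle\sigma_d,h(u)\eta\rangle
+h(+\infty)\langle\mu_c^+,\eta\rangle
-h(-\infty)\langle\mu_c^-,\eta\rangle .
\]
\item[\rm(C)] For all bounded $v\in D_e(\EE)$ and all Lipschitz $h$ with
compact support,
\begin{equation}\label{hu}
\EE(u,h(u)v)=\langle\sigma_d,h(u)\tilde v\rangle,
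\end{equation}
and for all $\eta\in\TT$,
\begin{equation}\label{rec}
\lim_{n\to\infty}\Gamma_n(\pm u,\eta)=\langle\mu_c^\pm,\eta\rangle .
\end{equation}
\end{enumerate}
If $\mu$ is smooth, they are also equivalent to each of the following.
\begin{enumerate}
\item[\rm(D)] Equation {\rm(\ref{hu})} holds for all $v,h$ as in
{\rm(C)}, and $\EE(u,T_{n+1}u-T_nu)\to0$ as $n\to\infty$.
\item[\rm(E)] $\EE(u,T_k(u-v))\le\langle\sigma,T_k(u-\tilde v)\rangle$
for all $k>0$ and all bounded $v\in D_e(\EE)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main}, (A) means that $\sigma$ is admissible and
$u=R\sigma$.

\emph{(A) implies (B) and (C).} We keep the notation of the proof of
Theorem \ref{key}. Let $N$ be an exceptional Borel set which carries
$\mu_c^+$ and satisfies $\sigma^-(N)=0$. By (\ref{polar}),
$\gamma_k'(N)=0$ and $\gamma_k(N)=\hat P_{\mu_c^+}(\tau_k=0)$. Since
$\lambda_k$ is smooth, it follows that $\tau_k>0$
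$\hat P_{\mu_c^+}$-a.s. By (\ref{above}) and right continuity, a.s.\
$u(Y_t)\ge n+1$ for all $0<t<\tau_{n+1}\wedge\hat\zeta$. As
$\tau_k\to0$ in measure, for fixed $n$ we obtain
\[
\beta_k(u\le n)\le\hat P_{\mu_c^+}(\tau_k\ge\tau_{n+1})\to0,
\qquad k\to\infty .
\]
By (\ref{beta}), $\nu_k^+(u\le n)\to0$. Likewise $\nu_k^-(u\ge-n)\to0$.
So for $h$ as in (B) and bounded $v\in D_e(\EE)$, equation (\ref{trunc})
yields
\[
\EE(T_ku,h(u)v)=\langle\sigma_d,h(u)\tilde v\rangle
+h(+\infty)\langle\nu_k^+,\tilde v\rangle
-h(-\infty)\langle\nu_k^-,\tilde v\rangle+o(1).
\]
This proves (B) and (\ref{hu}). In particular,
$\EE(u,\theta_n(u)\eta)\to\langle\mu_c^+,\eta\rangle$ as $n\to\infty$.

The measure $\int_n^{n+1}\xi_a\,da=(R\sigma^+-\Theta_n(u))\cdot m$ is
excessive and lies between $\xi_n$ and $\sigma^+U$. By Theorem
\ref{rost} and Lemma \ref{stop} it equals $\pi_nU$, where
$\pi_n\to\sigma^+$ cofinely. For $k\ge n+1$,
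\[
\Theta_n(T_ku)=\Theta_n(u)-(u-k)^+=R(\gamma_k-\pi_n).
\]
This function is bounded, so Proposition \ref{var} gives
$\EE(\Theta_n(T_ku),\eta)=\langle\gamma_k-\pi_n,\eta\rangle$. The
right-hand side tends to $0$ when first $k$ and then $n$ tend to
infinity. This proves (\ref{rec}) for $u$. The same argument applies to
$-u=R(-\sigma)$.

\emph{Each of (B) and (C) implies (A).} Under (B), take $h=1$ and apply
Lemma \ref{ident}. For (C), put $h_n(s)=1-\theta_n(s)-\theta_n(-s)$ and
$H_n(s)=\int_0^sh_n(r)\,dr$. For $k\ge n+1$ the definition of $\Gamma_n$
gives
\begin{equation}\label{Hn}
\EE(H_n(u),v)=\EE(T_ku,h_n(u)v)+\Gamma_n(T_ku,v)-\Gamma_n(-T_ku,v).
\end{equation}
Letting $k\to\infty$ and then $n\to\infty$, we get
$\EE(H_n(u),\eta)\to\langle\sigma,\eta\rangle$ for $\eta\in\TT$. Now
apply Lemma \ref{ident} with $w_n=H_n(u)$.

From now on $\mu$ is smooth.

\emph{(A) implies (D) and (E).} Since $\|\nu_k\|\to0$, we have
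$\EE(u,v)=\langle\sigma,\tilde v\rangle$ for all bounded
$v\in D_e(\EE)$. Both conditions follow.

\emph{(D) implies (A).} We claim that for bounded $w,v\in D_e(\EE)$ with
$0\le v\le1$,
\begin{equation}\label{jensen}
0\le\Gamma_n(w,v)\le\EE(w,\theta_n(w)).
\end{equation}
First let $w,v\in D(\EE)$. Let $Q$ be $\alpha$ times the
$\alpha$-resolvent of $X$, and put
\[
J=Q\Theta_n(w)-\Theta_n(w)-\theta_n(w)(Qw-w).
\]
Then $J\ge0$, because $Q$ is sub-Markov, $\Theta_n$ is convex and
$\Theta_n(0)=0$. Also
$\int Q\Theta_n(w)\,dm\le\int\Theta_n(w)\,dm<\infty$. Hence
\[
0\le\alpha\int Jv\,dm\le\alpha\int J\,dm
\le\alpha\int(w-Qw)\theta_n(w)\,dm .
\]
Letting $\alpha\to\infty$ and using \cite[Theorem I.2.13]{MR} gives
(\ref{jensen}). In general, choose uniformly bounded $w_j,v_j\in D(\EE)$
with $0\le v_j\le1$ which converge to $w,v$ a.e.\ and in $D_e(\EE)$. The
sequences $\theta_n(w_j)$, $\theta_n(w_j)v_j$ and $\Theta_n(w_j)$ are
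bounded in $D_e(\EE)$ and converge a.e., hence weakly. So (\ref{jensen})
passes to the limit.

From (\ref{Hn}), and (\ref{jensen}) with $w=\pm T_ku$, we obtain on
letting $k\to\infty$
\[
|\EE(H_n(u),v)-\langle\sigma,h_n(u)\tilde v\rangle|
\le\EE(u,T_{n+1}u-T_nu),\qquad0\le v\le1 .
\]
Thus Lemma \ref{ident} applies again with $w_n=H_n(u)$.

\emph{(E) implies (A).} Let $z=R\sigma$. By Theorem \ref{key},
$T_nz=R\lambda_n$ with smooth $\lambda_n$ and $\|\lambda_n-\sigma\|\to0$.
Put $y_n=T_1(u-T_nz)$. For $j\ge n+1$ we have $y_n=T_1(T_ju-T_nz)$, so
$\EE(y_n,y_n)\le\EE(T_ju-T_nz,y_n)$ by (\ref{markov}). Let $j\to\infty$
and use (E) and Proposition \ref{var}(ii). This gives
\[
\EE(y_n,y_n)\le\langle\sigma-\lambda_n,\tilde y_n\rangle
\le\|\sigma-\lambda_n\|\to0 .
\]
Since $y_n\to T_1(u-z)$ a.e., we conclude that $u=z$ a.e.
\end{proof}

\section{Parabolic equations}\label{sec5}

We now work in the setting of Section \ref{sec22}. Let
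$f:E_{0,T}\times\BR\to\BR$ be Borel, $\mu\in\MM_b(E_{0,T})$ and
$\varphi\in\MM_b(E)$. We incorporate the terminal datum into the measure
by putting
\[
\bar\mu=\mu+\delta_T\otimes\varphi\in\MM_b(E_{0,T}).
\]
Admissibility, potentials and cofine convergence refer to the backward
space-time process $Y$ on $E_{0,T}$.

\begin{definition}
Let $u:E_{0,T}\to\BR$ be a Borel function with
$f_u\in L^1(E_{0,T};m_1)$.
\begin{enumerate}
\item[(a)] $u$ is a \emph{probabilistic solution} of (\ref{par}) if
$\bar\mu$ is admissible and, for $m_1$-a.e.\ $z\in E_{0,T}$,
\[
u(z)=E_z\Big(\int_0^\zeta f_u(X_t)\,dt+A^{\bar\mu_d}_\zeta\Big)
+R\bar\mu_c(z).
\]
\item[(b)] $u$ is a \emph{renormalized solution} of (\ref{par}) if
$T_ku\in\VV_{0,T}$ for all $k>0$ and there are
$\nu_k\in\MM_{0,b}(E_{0,T})$, $k\in\BN$, such that $\nu_k\to\bar\mu_c$
cofinely and
\[
\EE^{0,T}(T_ku,v)=\langle f_u\cdot m_1+\bar\mu_d+\nu_k,\tilde v\rangle
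\qquad\mbox{for all bounded }v\in\WW_0 .
\]
If the convergence is only required to be narrow, $u$ is a \emph{narrow
solution}.
\end{enumerate}
\end{definition}

\begin{theorem}\label{mainpar}
Let $\mu\in\MM_b(E_{0,T})$ and $\varphi\in\MM_b(E)$.
\begin{enumerate}
\item[\rm(i)] Every probabilistic solution of {\rm(\ref{par})} is a
renormalized solution. Moreover, $\nu_k^\pm\to\bar\mu_c^\pm$ cofinely and
$\|f_u\cdot m_1+\bar\mu_d+\nu_k\|\le\|f_u\cdot m_1+\bar\mu\|$.
\item[\rm(ii)] If $u$ is a renormalized solution of {\rm(\ref{par})},
then $\bar\mu$ is admissible and $u$ is a probabilistic solution.
\item[\rm(iii)] If $U_1(C_b(E_{0,T}))\subset C_b(E_{0,T})$, then every
narrow solution is a renormalized solution.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\sigma=f_u\cdot m_1+\bar\mu$. By Proposition \ref{var}(i), $u$ is a
probabilistic solution if and only if $\sigma$ is admissible and
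$u=R\sigma$. Hence (i) follows from Theorem \ref{key} and Proposition
\ref{var}(ii). For a renormalized solution we have
$\EE^{0,T}(T_ku,\eta)\to\langle\sigma,\eta\rangle$ for $\eta\in\TT_0$, so
(ii) follows from Lemma \ref{ident}. For a narrow solution,
$T_ku=R(\sigma_d+\nu_k)$ by Proposition \ref{var}(ii). Since $U1\le T$,
Proposition \ref{feller} gives $u=R\sigma$ with no integrability
assumption on $u$. Together with (i), this proves (iii).
\end{proof}

Suppose that $\mu$ is smooth and $\varphi\in L^1(E;m)$. Then (i) gives
$\|\nu_k\|\to0$. The formulation in \cite{KR1} has $T_k\varphi$ in place
of $\varphi$, which changes $\nu_k$ by a smooth measure of norm
$\|\varphi-T_k\varphi\|_{L^1(E;m)}\to0$. So Theorem \ref{mainpar}
contains \cite[Theorem 4.5]{KR1}, up to the choice of a version.

\begin{corollary}
\begin{enumerate}
\item[\rm(i)] For $f=0$, problem {\rm(\ref{par})} has a renormalized
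solution if and only if $\bar\mu U_1\ll m_1$.
\item[\rm(ii)] Suppose that $y\mapsto f(z,y)-\alpha y$ is nonincreasing
for some $\alpha\in\BR$ and all $z\in E_{0,T}$. Then {\rm(\ref{par})} has
at most one renormalized solution. It has one if, in addition,
$f(z,\cdot)$ is continuous for every $z$, $\bar\mu$ is admissible and
$f(\cdot,y+R\bar\mu_c)\in L^1(E_{0,T};m_1)$ for all $y\in\BR$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Theorem \ref{mainpar} and Lemma \ref{adm}. For
(ii), subtract $R\bar\mu_c$ as in the proof of Corollary \ref{cor}. This
reduces the problem to one with the smooth measure $\bar\mu_d$ and zero
terminal datum, to which \cite[Corollary 4.8 and Theorem 4.9]{KR1} apply.
\end{proof}

To illustrate these results, let $L_t=L$ be the generator of a L\'evy
process $(Z_t)$ on $\BR^d$ whose form satisfies the weak sector
condition. The process need not be symmetric or have transition
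densities. Then
\[
U_1\chi(s,x)=\int_0^se^{-t}E\chi(s-t,x-Z_t)\,dt
\]
is continuous for $\chi\in C_b(E_{0,T})$. Hence narrow, renormalized and
probabilistic solutions of (\ref{par}) coincide for all bounded $\mu$ and
$\varphi$. If $Z_t$ has a density for $t>0$, as for the fractional
Laplacian, then all bounded data are admissible, and the linear problem
has exactly one narrow solution.

\end{document}
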